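\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\st}{($*$)}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title[Sequence duplicates and Gruenhage spaces]{Sequence Duplicates and Non-Gruenhage Spaces with $G_\delta$-diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R.\ J.\ Smith's theorem that, in ZFC, a
scattered, locally compact Hausdorff space with a $G_\delta$-diagonal
need not be Gruenhage. Our space $D$ is built from sequences whose
terms are sequences of the same kind, and its topology is given by a
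one-line recursion. The argument also applies to Smith's original
example. Finally, we write down a $C^\infty$-smooth bump function on
$C_0(D)$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, we work in ZFC, Banach spaces are real, and $\cont$ is the
cardinality of the continuum. A set \emph{separates} two points if it
contains exactly one of them. This note concerns three ways of telling
apart the points of a Hausdorff space using countably many families of
open sets.

\begin{defn}[cf.\ {\cite[Definition 2.6]{ost}}]
A space has {\st} if it carries families $\mathscr{G}_k$, $k<\omega$,
of open sets such that, for any two distinct points, some
$\mathscr{G}_k$ covers at least one of them but has no member
containing both. It has a \emph{$G_\delta$-diagonal} if the
$\mathscr{G}_k$ can be chosen to be covers of the space.
\end{defn}

The second condition is a standard reformulation of the requirement
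that the diagonal be a $G_\delta$ subset of the square
\cite[Theorem 2.2]{gru84}.

\begin{defn}[cf.\ {\cite{gru87}, \cite[Proposition 2]{smith09}}]\label{gru}
A space is \emph{Gruenhage} if it carries families $\mathscr{U}_n$,
$n<\omega$, of open sets such that
\begin{enumerate}
\item any two distinct points are separated by a member of some
$\mathscr{U}_n$, and
\item for each $n$, all pairs of distinct members of $\mathscr{U}_n$
have the same intersection $R_n$.
\end{enumerate}
\end{defn}

These properties matter in renorming theory. If $K$ is a Gruenhage
compact space, then $C(K)$ can be renormed so that the dual norm is
strictly convex \cite[Theorem 7]{smith09}. Orihuela, Smith and
Troyanski showed that Gruenhage spaces have {\st}
\cite[Proposition 4.1]{ost}, and that {\st} is exactly what is needed
when $K$ is \emph{scattered}, meaning that each of its non-empty
subspaces has an isolated point.

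\begin{thm}[{\cite[Theorem 3.1]{ost}}]\label{renorm}
For scattered compact $K$, property {\st} is equivalent to the
existence of an equivalent norm on $C(K)$ whose dual norm is strictly
convex. When such a norm exists, it may be chosen to be a lattice norm.
\end{thm}

Assuming the continuum hypothesis, they also found a scattered compact
space which has {\st} without being Gruenhage
\cite[Example 4.10]{ost}. Smith removed the extra axiom by proving the
following result.

\begin{thm}[{\cite{smith11}}]\label{main}
There exists a scattered, locally compact Hausdorff space which has a
$G_\delta$-diagonal and is not Gruenhage.
\end{thm}

The history is surveyed in \cite[Section 6]{smith24}. We know of no
ZFC proof besides the original one, and our aim is to give a simpler
one. Like Smith, we use the easy observation below, which is one
implication of \cite[Proposition 2]{st}. We include its proof to keep
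the argument self-contained.

\begin{prop}\label{countable}
A Gruenhage space of cardinality at most $\cont$ has open subsets
$U_m$, $m<\omega$, such that any two distinct points are separated by
some $U_m$.
\end{prop}

\begin{proof}
If $\mathscr{U}_n$ has more than one member, then its members contain
$R_n$ and are pairwise disjoint outside it. Hence there is always an
injection $\lambda_n:\mathscr{U}_n\to\mathbb{R}$. Consider the
countably many open sets
$\bigcup\{U\in\mathscr{U}_n:\lambda_n(U)\in J\}$, where $J$ is an
interval with rational endpoints. If $U\in\mathscr{U}_n$ contains $p$
but not $q$, then $q$ lies in at most one $V\in\mathscr{U}_n$, by
Definition \ref{gru}(2). To separate $p$ and $q$, take $J$ containing
$\lambda_n(U)$ and, if $V$ exists, omitting $\lambda_n(V)$.
\end{proof}

From \cite{ost,smith11} we keep the idea of a `duplicate'
$X\times\{1,-1\}$ whose neighbourhoods switch between the two levels.
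In \cite{smith11}, $X$ is a tree of transfinite sequences. The switching
is governed by finite sequences of ordinals, for which a concatenation
lemma is needed. Gruenhage's property is then refuted by a
decomposition into antichains, a parity argument and a Baire category
construction. We choose $X$ so that these steps disappear. Each point
$x$ is itself the list $(x_0,x_1,\dots)$ of the points that are to
approach it from the other level. To defeat countably many open sets,
we write down one term at a time, and the resulting list is the point
we want.

Building compact neighbourhoods recursively from earlier ones is a
classical technique, associated with Ostaszewski, Kunen and van Douwen;
see \cite{jkr,vd}. Adding a point for each tuple of earlier points
recalls Zykov's graphs of large chromatic number \cite{zykov}. Our
diagonal argument is a relative of \cite[Lemma 10.1]{haydon} and of the
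arguments for uncountably chromatic graphs in \cite{soukup,bp}.

Theorem \ref{main} is proved in Section \ref{sigma}. The other two
sections are independent supplements. Section \ref{lambda} shows that
the proof also works for Smith's own space, and Section \ref{bump}
shows that the new space, like his, yields a Banach space with a
$C^\infty$-smooth bump function.

\section{The $\Sigma$-Duplicate}\label{sigma}

In this section, a \emph{sequence} $x=(x_n)_{n<|x|}$ has length
$|x|\leq\omega$. We write $x\res k$ for the sequence of its first $k$
terms, with $x\res k=x$ if $k\geq|x|$. We want a set $\Sigma$ of
sequences such that, for every sequence $x$,
\begin{equation}\label{closure}
x\in\Sigma\quad\Longleftrightarrow\quad
x_n\in\Sigma\ \text{ and }\ x_n\res n=x\res n\ \text{ for all }n<|x|.
\end{equation}
For $\alpha<\omega_1$, let $\Sigma_\alpha$ consist of all sequences $x$
such that $x_n\in\bigcup_{\beta<\alpha}\Sigma_\beta$ and
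$x_n\res n=x\res n$ for all $n<|x|$. Thus $\Sigma_0$ contains just the
empty sequence. Countable subsets of $\omega_1$ are bounded, so
$\Sigma=\bigcup_{\alpha<\omega_1}\Sigma_\alpha$ satisfies
\eqref{closure}. Since $\cont^{\aleph_0}=\cont$, induction gives
$\card\Sigma_\alpha\leq\cont$, whence $\card\Sigma\leq\cont$. The
\emph{rank} $\rho(x)$ is the least $\alpha$ with $x\in\Sigma_\alpha$.
Every term of $x$ has smaller rank than $x$.

Let $D=\Sigma\times\{1,-1\}$. For $(x,i)\in D$ and $k<\omega$, define
by recursion on $\rho(x)$
\begin{equation}\label{W}
W_k(x,i)=\{(x,i)\}\cup\bigcup_{k\leq n<|x|}W_n(x_n,-i).
\end{equation}
We call the sets $W_n(x_n,-i)$ on the right the \emph{pieces} of
$W_k(x,i)$.

\begin{lem}\label{basic}
Let $(y,j)\in W_k(x,i)$. Then
\begin{enumerate}
\item $y\res k=x\res k$;
\item $\rho(y)<\rho(x)$, unless $(y,j)=(x,i)$;
\item $(y,-j)\notin W_k(x,i)$.
\end{enumerate}
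\end{lem}

\begin{proof}
We use induction on $\rho(x)$. If $(y,j)$ lies in the piece
$W_n(x_n,-i)$, then
\[
y\res n=x_n\res n=x\res n\qquad\text{and}\qquad
\rho(y)\leq\rho(x_n)<\rho(x).
\]
This gives (1) and (2). It also shows that $x_n$ is not a term of $y$,
so $n$ is the largest integer satisfying $y\res n=x\res n$. Thus $y$
determines the piece, and (3) follows from the inductive hypothesis
when $y\neq x$. When $y=x$, it follows from (2).
\end{proof}

Declare $U\subseteq D$ to be open if, for each $p\in U$, there is $k$
with $W_k(p)\subseteq U$. This defines a topology, because the $W_k(p)$
decrease as $k$ increases. We call the resulting space the
\emph{$\Sigma$-duplicate}.

\begin{prop}\label{top}
Each $W_k(x,i)$ is open and compact, and $D$ is a scattered, locally
compact Hausdorff space.
\end{prop}

\begin{proof}
By induction on rank, we may assume that the pieces of $W_k(x,i)$ are
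open and compact. The only point of $W_k(x,i)$ outside them is $(x,i)$,
so $W_k(x,i)$ is open. Any open set containing $(x,i)$ includes all but
finitely many pieces, so $W_k(x,i)$ is compact.

If $x\neq y$ then $x\res k\neq y\res k$ for some $k$, and $W_k(x,i)$
misses $W_k(y,j)$ by Lemma \ref{basic}(1). By the symmetry of
\eqref{W}, reversing all signs turns $W_0(x,1)$ into $W_0(x,-1)$, so
these two sets are disjoint by Lemma \ref{basic}(3). Hence $D$ is
Hausdorff. Finally, in any non-empty subset of $D$, a point $(x,i)$
with $\rho(x)$ least is isolated by $W_0(x,i)$, by Lemma
\ref{basic}(2).
\end{proof}

The next result completes the proof of Theorem \ref{main}.

\begin{thm}\label{example}
The space $D$ is a non-Gruenhage space with a $G_\delta$-diagonal.
\end{thm}

\begin{proof}
Consider the open covers $\mathscr{G}_k=\{W_k(p):p\in D\}$. By Lemma
\ref{basic}, if distinct points $(x,i)$ and $(y,j)$ lie in one member
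of $\mathscr{G}_k$, then $x\neq y$ and $x\res k=y\res k$. This cannot
hold for every $k$, so $D$ has a $G_\delta$-diagonal.

Now let $U_m$, $m<\omega$, be open subsets of $D$. By Proposition
\ref{countable}, it is enough to find $x\in\Sigma$ such that no $U_m$
separates $(x,1)$ and $(x,-1)$. Enumerate the sets
\[
E(m,i)=\{y:(y,i)\in U_m\text{ and }(y,-i)\notin U_m\},
\qquad m<\omega,\ i=\pm1,
\]
as $E_0,E_1,\dots$, listing each infinitely often. Given
$s=(x_0,\dots,x_{n-1})\in\Sigma$, let $x_n$ be an element of $E_n$
extending $s$ if there is one, and let $x_n=s$ otherwise. By
\eqref{closure}, each $(x_0,\dots,x_n)$ belongs to $\Sigma$, and so
does $x=(x_n)_{n<\omega}$. As $x$ itself extends every
$(x_0,\dots,x_{n-1})$, we have
\[
x\in E_n\quad\Longrightarrow\quad x_n\in E_n.
\]

Suppose that some $U_m$ contains $(x,i)$ but not $(x,-i)$. Take $n$
such that $E_n=E(m,i)$, and so large that $W_n(x,i)\subseteq U_m$. Then
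$x\in E_n$, so $x_n\in E_n$, and therefore $(x_n,-i)\notin U_m$. But
$(x_n,-i)\in W_n(x,i)$, a contradiction.
\end{proof}

\begin{cor}
The one-point compactification $K$ of $D$ is scattered and has {\st},
but is not Gruenhage. In particular, $C(K)$ has an equivalent lattice
norm whose dual norm is strictly convex.
\end{cor}

\begin{proof}
Adding one point preserves scatteredness, and Gruenhage's property
passes to subspaces. The families $\mathscr{G}_k$, together with
$\{D\}$, witness {\st}. Now apply Theorem \ref{renorm}.
\end{proof}

\section{The $\Lambda$-Duplicate revisited}\label{lambda}

Theorem \ref{main} is stated in \cite{smith11} for one particular
space. We now recover that statement as well, by showing that the space
obeys a recursion like \eqref{W}.

Kurepa's tree $\Lambda$ consists of the injections from countable
ordinals into $\omega$ that omit infinitely many values, with
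$t\preccurlyeq u$ meaning that $u$ extends $t$. For $t\preccurlyeq u$,
let $\ell(t,u)$ count the $\xi\in[\dom t,\dom u)$ such that $u(\xi)$ is
the least value of $u$ on $[\dom t,\xi]$. (These $\xi$ are the terms of
the sequence called $\tau(t,u)$ in \cite{smith11}.) The
\emph{$\Lambda$-duplicate} is $\Lambda\times\{1,-1\}$, with the
topology generated by the sets
\[
B(r,u,i)=\{(t,(-1)^{\ell(t,u)}i):r\prec t\preccurlyeq u\},\qquad r\prec u.
\]
Here $r$ is allowed to be an extra symbol $0$, placed below all of
$\Lambda$.

\begin{thm}[{\cite[Section 2]{smith11}}]
The $\Lambda$-duplicate has all the properties listed in Theorem
\ref{main}.
\end{thm}

\begin{proof}
Write $t\preccurlyeq_k u$ if $t\preccurlyeq u$ and all values of $u$ on
$[\dom t,\dom u)$ are at least $k$. Put
\[
V_k(u,i)=\{(t,(-1)^{\ell(t,u)}i):t\preccurlyeq_k u\}.
\]
Let $I(u)$ be the set of values $n=u(\xi)$ that are smaller than all
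later values of $u$, and for such $n$ let $u_n=u\res\xi$. (The $u_n$
are the lower neighbours of $u$ in the graph of Bowler and Pitz
\cite{bp}.) Given $t\prec u$, the least value of $u$ on
$[\dom t,\dom u)$ equals $n$ if and only if $n\in I(u)$ and
$t\preccurlyeq_n u_n$, and in that case $\ell(t,u)=\ell(t,u_n)+1$.
Therefore
\[
V_k(u,i)=\{(u,i)\}\cup\bigcup_{n\in I(u),\ n\geq k}V_n(u_n,-i).
\]
By the first paragraph of the proof of Proposition \ref{top}, with
$\dom u$ as the rank, the $V_k(u,i)$ form bases of compact open
neighbourhoods for a topology.

This is the given topology. Indeed, $V_k(u,i)=B(r,u,i)$, where
$r=u\res\xi$ for the last $\xi$ with $u(\xi)<k$, or $r=0$ if there is
no such $\xi$. Conversely, $B(0,u,i)=V_0(u,i)$, and if $r\neq0$ and
$(t,j)\in B(r,u,i)$, then $V_k(t,j)\subseteq B(r,u,i)$ once $k$ is so
large that $V_k(t,j)\subseteq V_0(u,i)$ and $k>t(\dom r)$.

The space is scattered, as before. It is Hausdorff because $B(0,u,1)$
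misses $B(0,u,-1)$, while $B(r,u,i)$ misses $B(0,t,j)$ if
$u\not\preccurlyeq t$ and $r$ is the longest common initial segment of
$t$ and $u$. If distinct points $(s,j)$ and $(t,j')$ lie in $V_k(u,i)$,
then $s$ and $t$ are distinct and comparable, say $s\prec t$, and
$k\leq t(\dom s)$. So the covers by the sets $V_k(u,i)$ witness a
$G_\delta$-diagonal.

Finally, given open sets $U_m$, define $E_n\subseteq\Lambda$ as in the
proof of Theorem \ref{example}. Start with $t_0=\varnothing$ and
$k_0=0$. Given $t_n$ and $k_n$, choose $s_n\in\Lambda$ with
$t_n\preccurlyeq_{k_n}s_n$, taking $s_n\in E_n$ if possible. Pick
$a_n,b_n\notin\ran s_n$ with $k_n\leq a_n<b_n$. Let $t_{n+1}$ be $s_n$
followed by $b_n$, and let $k_{n+1}=b_n+1$. The injection
$u=\bigcup_n t_n$ omits every $a_n$, so $u\in\Lambda$. Since
$t_n\preccurlyeq_{k_n}u$, we have $s_n\in E_n$ whenever $u\in E_n$.
Moreover, $b_n\in I(u)$, $u_{b_n}=s_n$ and $b_n\geq n$, so
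$(s_n,-i)\in V_n(u,i)$. The last paragraph of the proof of Theorem
\ref{example} now shows that no $U_m$ separates $(u,1)$ and $(u,-1)$.
As $\card\Lambda=\cont$, the space is not Gruenhage.
\end{proof}

\section{A $C^\infty$-smooth bump on $C_0(D)$}\label{bump}

A \emph{bump function} on a Banach space is a real-valued function with
bounded, non-empty support. In \cite[Section 3]{smith11}, Haydon's
argument for trees \cite[Theorem 9.3]{haydon} is adapted to give a
$C^\infty$-smooth bump on the space of continuous functions vanishing
at infinity on the $\Lambda$-duplicate. We show that the
$\Sigma$-duplicate $D$ shares this feature. We follow those papers in
comparing the value of a function at a point with its values at the
`successors' of that point, but we write down the bump directly instead
of passing through a Talagrand operator.

Let $s^\frown y$ denote the finite sequence $s$ followed by the single
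term $y$. For $q=(y,j)\in D$, set
\[
q^+=\{((y\res n)^\frown y,\,i):n<\omega,\ n\leq|y|,\ i=\pm1\}.
\]
By \eqref{closure}, $q^+\subseteq D$, and the sequences occurring in
$q^+$ have greater rank than $y$. For $f\in C_0(D)$, put
$S_f(q)=\sup_{r\in q^+}|f(r)|$.

\begin{lem}\label{succ}
The following hold whenever $f\in C_0(D)$ and $\delta>0$.
\begin{enumerate}
\item For each $q\in D$, the set $\{r\in q^+:|f(r)|\geq\delta\}$ is
finite.
\item If $f\neq0$ then $S_f(q)<|f(q)|=\|f\|_\infty$ for some $q\in D$.
\item The set $\{q\in D:|f(q)|\geq S_f(q)+\delta\}$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be the compact set on which $|f|\geq\delta$.

(1) Let $q=(y,j)$. By Lemma \ref{basic}, the sets $W_0(y,\pm1)$ miss
$q^+$, and if $x\res k\neq y\res k$ then $W_k(x,i)$ contains no point
of $q^+$ with $n\geq k$. So every point of $D$ has a neighbourhood
meeting $q^+$ in a finite set, and $L\cap q^+$ is finite.

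(2) The compact set $M$ on which $|f|=\|f\|_\infty$ is covered by
finitely many sets $W_0(p)$, $p\in M$. By Lemma \ref{basic}(2), it
contains a point $q=(y,j)$ with $\rho(y)$ greatest. Then $q^+$ misses
$M$, so $S_f(q)<\|f\|_\infty$ by (1).

(3) First, $W_k(x,i)$ contains one of the points $(x\res k,\pm1)$. This
is trivial if $k\geq|x|$. Otherwise it follows by induction on rank,
since $x\res k=x_k\res k$ and $W_k(x_k,-i)\subseteq W_k(x,i)$.

Next, we claim that $q^+$ meets $W_k(x,i)$ whenever
$q\in W_k(x,i)\setminus\{(x,i)\}$. Let $q$ lie in the piece
$W_n(x_n,-i)$. If $q\neq(x_n,-i)$, use induction on rank. If
$q=(x_n,-i)$, then $q^+$ contains both points $(x\res(n+1),\pm1)$, one
of which lies in $W_{n+1}(x,i)\subseteq W_k(x,i)$.

Now cover $L$ by finitely many sets $W_k(p)$, on each of which $f$ has
oscillation less than $\delta$. By the claim, any $q$ satisfying
$|f(q)|\geq S_f(q)+\delta$ is one of the finitely many points $p$.
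\end{proof}

\begin{prop}
There is a $C^\infty$-smooth bump function on $C_0(D)$.
\end{prop}

\begin{proof}
For $k\geq1$, let $c_k=1-2^{-k}$ and take a $C^\infty$-smooth function
$\phi_k:\mathbb{R}\to[0,1]$ with $\phi_k(t)=1$ for $|t|\leq c_k$ and
$\phi_k(t)=0$ for $|t|\geq c_{k+1}$. Given $q\in D$, set
\[
h_{q,k}(f)=\bigl(1-\phi_{k+2}(f(q))\bigr)\prod_{r\in q^+}\phi_k(f(r)).
\]
On the ball of radius $\frac14$ about $f$, only those $r$ with
$|f(r)|\geq\frac14$ can contribute a factor other than $1$. Hence
$h_{q,k}$ is $C^\infty$-smooth, by Lemma \ref{succ}(1). Define
\[
\Phi(f)=\prod_{q\in D,\ k\geq1}\bigl(1-h_{q,k}(f)\bigr)
\quad\text{if }\|f\|_\infty<1,
\]
and $\Phi(f)=0$ otherwise. Note that $\Phi(0)=1$.

Suppose that $\|f\|_\infty<1$. Take $m$ with $\|f\|_\infty<c_m$ and let
$\delta=2^{-m-3}$. If $\|g-f\|_\infty<\delta$ and $h_{q,k}(g)\neq0$,
then $|g(q)|>c_{k+2}$ and $S_g(q)\leq c_{k+1}$. As
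$\|g\|_\infty<c_{m+1}$, it follows that $k<m$ and
\[
|f(q)|-S_f(q)\geq2^{-k-2}-2\delta\geq\delta.
\]
By Lemma \ref{succ}(3), this confines $(q,k)$ to a finite set
independent of $g$. So, near $f$, the function $\Phi$ is a finite
product of $C^\infty$-smooth functions.

If $\|f\|_\infty=1$, then Lemma \ref{succ}(2) yields $q$ and $k$ with
$|f(q)|=1$ and $S_f(q)<c_k$. Thus $h_{q,k}=1$, and hence $\Phi=0$, on a
neighbourhood of $f$. Since $\Phi$ also vanishes near every $f$ with
$\|f\|_\infty>1$, it is $C^\infty$-smooth everywhere.
\end{proof}

\end{document}
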